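\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Backward martingale transport maps without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kramkov and S\^{i}rbu proved that, in the backward martingale
  transport problem on a pseudo-Euclidean space, maps and plans give
  the same value when the input law is atomless, and that an optimal
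  map exists and is unique when this law vanishes on suitable $c-c$
  surfaces. Their proof rests on a duality theorem for Fitzpatrick
  functions and on a separate study of the singularities of these
  functions. We give a short self-contained proof that needs
  neither. An $L^2$ estimate shows that an optimal plan sends the
  input to a nearest point of its own support. An explicit formula
  places the inputs with several nearest points on $c-c$ surfaces. The
  argument also removes the assumption that the convex hull of the
  support of the input law has an interior point.
\end{abstract}

\begin{description}
\item[Keywords:] martingale optimal transport, Monge problem,
  pseudo-Euclidean space, $c-c$ surface.
\item[AMS Subject Classification (2020):] 60G42, 49Q22, 26B25.
\end{description}

\section{Introduction}

Let $S$ be a nonsingular symmetric $d\times d$ matrix, let $m$ be the
number of its positive eigenvalues, and put
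\[
  S(x,y) := \ip{x}{Sy}, \qquad q(x) := S(x,x), \qquad x,y\in\R^d.
\]
Fix a square integrable random vector $Y$ in $\R^d$ with law $\nu$. A
\emph{plan} is a square integrable random vector $Z$, defined on the
probability space of $Y$ or on an extension of it, such that
$\E[Y|Z]=Z$. A \emph{map} is a plan that is a Borel function of
$Y$. The plan and map problems are to
\[
  \text{maximize}\quad \tfrac12\,\E S(Z,Y)
\]
over all plans and over all maps, respectively.

We reprove the main result of Kramkov and S\^{i}rbu~\cite{KS}, which
has three parts. A $c-c$ surface is the graph of a difference of two
convex functions, and normals are taken with respect to $S$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The two problems have the same value if $\nu$ is atomless
  (Theorem~\ref{th:values}).
\item Some map is an optimal plan if $\nu$ vanishes on the $c-c$
  surfaces whose normals $w$ satisfy $q(w)>0$
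  (Theorems~\ref{th:pool} and~\ref{th:exist}).
\item This map is the only optimal plan if $\nu$ also vanishes on the
  hyperplanes with $q(w)=0$, for $m=1$, or on the sets covered by
  $c-c$ surfaces with arbitrarily small $q(w)\geq 0$, for $m>1$
  (Theorems~\ref{th:single} and~\ref{th:unique}).
\end{enumerate}
In (b) and (c), \cite{KS} assumes in addition that the convex hull of
$\supp\nu$ has an interior point. We do not need this. The planar
case, with Lipschitz curves in place of $c-c$ surfaces, is due to
Kramkov and Xu~\cite{KX}. We do not revisit the application to insider
trading given in these papers.

As far as we know, \cite{KS} contains the only earlier proof at this
level of generality. It obtains (a) from a pointwise approximation
theorem on Polish spaces. For (b) and (c) it draws on two companion
papers. From~\cite{KSdual} it takes a maximal monotone set $G$ solving
a dual problem, together with a description of optimal plans through
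relative interiors of convex subsets of the fibers of the projection
on $G$. From~\cite{KSsing} it takes a covering of the singularities of
this projection, derived by means of conjugate functions, saddle
functions, and subdifferentials.

We keep from~\cite{KS} the idea of projecting on a monotone set and
then averaging $Y$ over the inputs with the same projection. The
machinery is replaced by three observations.
\begin{enumerate}[label={\rm(\roman*)}]
\item The set $G$ need not be maximal, and the supports of the optimal
  plans already provide one. Moving a fraction $\epsilon$ of the mass
  to nearer points of the support gains a term of order $\epsilon$,
  while restoring the martingale property costs only $O(\epsilon^2)$.
\item An optimal plan has the same projection as $Y$ because a
  nonnegative continuous function with zero mean vanishes on the
  support of the measure.
\item The points equidistant from two separated compact sets lie on
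  the zero set of a difference of two explicit maxima of affine
  functions. Convexity, growth, and the normals can be read off this
  formula.
\end{enumerate}
Part (a) follows by rounding to a grid. Beyond elementary facts on
conditional expectations,
Sections~\ref{sec:values}--\ref{sec:unique} use only Prokhorov's
theorem, regular conditional laws, and the divisibility of atomless
measures. Some assertions of~\cite{KS} mention a dual optimizer. To
recover these as well, we give a short proof of duality in
Appendix~\ref{sec:dual}; the other sections do not depend on it.

Several ingredients have precedents. The conclusion of (i) is an
analogue of the nearest neighbor condition of Lloyd~\cite{Lloyd} in
quantization. In Bayesian persuasion, versions of it were obtained by
Malamud and Schrimpf~\cite{MS} for priors with a density, through a
limit of problems with finitely many signals, and by Dworczak and
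Kolotilin~\cite{DK} for compact state spaces, through duality. A
perturbation that moves mass to a \emph{new} point is used
in~\cite{KX,KSdual}. The surface in (iii) is essentially that
of~\cite{KSsing}, whose construction goes back to
Zaj\'{\i}\v{c}ek~\cite{Z}; we contribute the formula and the direct
verification. Splitting small cells is the usual way to approximate
plans by maps, see~\cite{P,BL}. For the harder approximation problem
in which both marginals of a martingale are prescribed,
see~\cite{NWZ,E}.

\subsection*{Notations}

We write $\ip{x}{y}$ and $|x|$ for the Euclidean scalar product and
norm, $\norm{S}$ for the operator norm, and
$\norm{V}_2:=(\E|V|^2)^{1/2}$. The support of the law of $V$ is
$\supp V$. Relations between random variables hold almost surely, and
the probability space is extended whenever convenient.

The laws of the pairs $(Z,Y)$, where $Z$ is a plan, are the
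probability measures $\gamma(dx,dy)$ with finite second moments and
$y$-marginal $\nu$ such that
\begin{equation}
  \label{eq:mart}
  \int \ip{\phi(x)}{y-x}\,d\gamma=0
  \quad\text{for all bounded continuous } \phi:\R^d\to\R^d.
\end{equation}
These laws form a convex set on which the objective is linear.

For every $\sigma$-algebra $\mathcal{G}$, the vector
$M:=\E[Y|\mathcal{G}]$ is a plan. If $V$ is square integrable and
$\mathcal{G}$-measurable, then
\begin{equation}
  \label{eq:pyth}
  \E q(Y-V)=\E q(Y-M)+\E q(M-V).
\end{equation}
In particular, every plan $Z$ satisfies
$\E S(Z,Y)=\E q(Z)=\E q(Y)-\E q(Y-Z)$. Thus a plan is optimal if and
only if it maximizes $\E q(Z)$, or, equivalently, minimizes
$\E q(Y-Z)$.

\section{Values of the plan and map problems}
\label{sec:values}

\begin{Theorem}
  \label{th:values}
  An optimal plan always exists. If $\nu$ is atomless, then the plan
  and map problems have the same value.
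\end{Theorem}

\begin{proof}
  By Jensen's inequality, $\E(|Z|^2-k)^+\leq\E(|Y|^2-k)^+$ for every
  plan $Z$ and every $k>0$. Hence the variables $|Z|^2$ are uniformly
  integrable. A maximizing sequence of laws of $(Z,Y)$ therefore has a
  weakly convergent subsequence, along which the integrals of
  continuous functions of quadratic growth converge. The limit
  satisfies~\eqref{eq:mart} and is optimal.

  Now let $\nu$ be atomless, $Z$ be a plan, and $\epsilon>0$. Divide
  $\R^d$ into disjoint cubes $Q_1,Q_2,\dots$ of diameter at most
  $\epsilon$, choose $c_i\in Q_i$, and write $[x]:=c_i$ for
  $x\in Q_i$. Since $\nu$ is atomless, each $Q_k$ can be partitioned
  into Borel sets $Q_{ik}$, $i\geq1$, with
  \[
    \nu(Q_{ik})=\mathbb{P}(Z\in Q_i,\,Y\in Q_k).
  \]
  Put $W:=c_i$ if $Y\in\bigcup_k Q_{ik}$. Then $W$ is a function of
  $Y$, and $(W,[Y])$ has the law of $([Z],[Y])$.

  Given $[Z]$, the conditional mean of $Y-Z$ is zero, so that of
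  $[Y]-[Z]$ has norm at most $2\epsilon$. The same bound then holds
  for the conditional mean of $[Y]-W$ given $W$. Consequently, the map
  $X:=\E[Y|W]$ satisfies $|X-W|\leq3\epsilon$. As $\E q(W)=\E q([Z])$
  and both $\E|X|$ and $\E|Z|$ are at most $\E|Y|$,
  \begin{align*}
    |\E q(X)-\E q(Z)|
    &\leq \E|q(X)-q(W)|+\E|q([Z])-q(Z)|\\
    &\leq \norm{S}\,(8\epsilon\,\E|Y|+10\epsilon^2).
  \end{align*}
  It remains to let $\epsilon\to0$.
\end{proof}

\section{Optimal plans and projections}
\label{sec:plans}

A set $G\subset\R^d$ is \emph{$S$-monotone} if $q(x-x')\geq0$ for all
$x,x'\in G$. The \emph{projection} of $y$ on a closed set $G$ is the
closed, possibly empty, set
\[
  P_G(y):=\argmin_{x\in G}q(y-x).
\]
The graph $\{(x,y): x\in P_G(y)\}$ is closed, since it is cut out of
$G\times\R^d$ by the inequalities $q(y-x)\leq q(y-x')$, $x'\in G$.

\begin{Definition}
  A \emph{carrier} is a closed $S$-monotone set $G$ such that
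  $Z\in P_G(Y)$ for every optimal plan $Z$.
\end{Definition}

\begin{Theorem}
  \label{th:carrier}
  The closure $G$ of the union of the sets $\supp Z$ over all optimal
  plans $Z$ is a carrier.
\end{Theorem}

The proof uses one lemma. It compares an optimal plan with a random
vector $W$ that need not satisfy the martingale constraint.

\begin{Lemma}
  \label{lem:compare}
  Let $Z$ be an optimal plan and $W$ be square integrable. Suppose
  that, for some constant $c\geq0$,
  \begin{equation}
    \label{eq:test}
    \E\ip{\phi(W)}{Y-W}\leq c\,\norm{\phi(Z)}_2
  \end{equation}
  whenever $\phi:\R^d\to\R^d$ is Borel and $\phi(W)$ and $\phi(Z)$ are
  square integrable. Then $\E q(Y-W)\geq\E q(Y-Z)$.
\end{Lemma}

\begin{proof}
  Let $0<\epsilon<1/2$. Toss a coin independent of $(W,Z,Y)$, and put
  $V:=W$ with probability $\epsilon$ and $V:=Z$ otherwise. Write the
  plan $M:=\E[Y|V]$ as $V+\phi(V)$, and let
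  $\delta:=\norm{\phi(V)}_2<\infty$. Since
  \[
    \delta^2=(1-\epsilon)\norm{\phi(Z)}_2^2+\epsilon\norm{\phi(W)}_2^2,
  \]
  the vectors $\phi(W)$ and $\phi(Z)$ are square integrable and
  $\norm{\phi(Z)}_2\leq2\delta$. From $\E[Y|Z]=Z$ and~\eqref{eq:test}
  we get
  \[
    \delta^2=\E\ip{\phi(V)}{Y-V}
    =\epsilon\,\E\ip{\phi(W)}{Y-W}\leq2c\epsilon\delta,
  \]
  so $\delta\leq2c\epsilon$. By~\eqref{eq:pyth} and the optimality of
  $Z$,
  \begin{align*}
    (1-\epsilon)\E q(Y-Z)+\epsilon\,\E q(Y-W)
    &=\E q(Y-M)+\E q(\phi(V))\\
    &\geq\E q(Y-Z)-4c^2\norm{S}\epsilon^2.
  \end{align*}
  Subtract $\E q(Y-Z)$, divide by $\epsilon$, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:carrier}]
  Let $Z$ be an optimal plan and $Z'$ be a copy of $Z$ independent of
  $(Z,Y)$. Put $W:=Z'$ if $q(Y-Z')<q(Y-Z)$ and $W:=Z$ otherwise. Then
  $\norm{\phi(W)}_2^2\leq2\norm{\phi(Z)}_2^2$ for every Borel $\phi$,
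  and~\eqref{eq:test} follows from the Cauchy--Schwarz inequality. As
  $q(Y-W)\leq q(Y-Z)$, Lemma~\ref{lem:compare} forces equality, that
  is, $q(Y-Z)\leq q(Y-Z')$. By independence and continuity,
  \begin{equation}
    \label{eq:near}
    q(y-z)\leq q(y-x),\qquad (z,y)\in\supp(Z,Y),\quad x\in\supp Z.
  \end{equation}
  The average of two optimal laws is optimal, and its support is the
  union of their supports. Hence~\eqref{eq:near} holds for $x$ in the
  support of any other optimal plan, and so for all $x\in G$. Thus
  $Z\in P_G(Y)$.

  For $x\in G$, take the conditional expectation given $Z$ in the
  identity
  \begin{equation}
    \label{eq:affine}
    q(y-x)-q(y-z)=q(z-x)+2S(z-x,y-z),
  \end{equation}
  evaluated at $(z,y)=(Z,Y)$. The left side is nonnegative, so
  $q(Z-x)\geq0$. Therefore $q(z-x)\geq0$ for all $z\in\supp Z$. Since
  $Z$ was an arbitrary optimal plan, $G$ is $S$-monotone.
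\end{proof}

\section{Existence of optimal maps}
\label{sec:exist}

Let $G$ be a closed $S$-monotone set. As in~\cite{KS}, we put
\begin{align*}
  \Sigma(P_G)&:=\{y: P_G(y)\text{ has at least two points}\},\\
  \Sigma_1(P_G)&:=\{y: q(x_1-x_2)>0\text{ for some }x_1,x_2\in P_G(y)\},\\
  \Sigma_0(P_G)&:=\Sigma(P_G)\setminus\Sigma_1(P_G).
\end{align*}
The first two sets are projections of $\sigma$-compact sets, so all
three are Borel. For the same reason, $\{y:P_G(y)\cap U\neq\emptyset\}$
is Borel for every open $U$. By definition, conditioning on $P_G(Y)$
means conditioning on the events $\{P_G(Y)\cap U\neq\emptyset\}$, $U$
open.

Enumerate the open balls with rational centers and radii as $(U_n)$,
and let $\xi_n(y)$ be the indicator of $P_G(y)\cap U_n\neq\emptyset$.
The closed set $P_G(y)$ is the complement of the union of the $U_n$
with $\xi_n(y)=0$. Thus $P_G(y)$ and the sequence
$\xi(y):=(\xi_n(y))$ determine each other, and conditioning on
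$P_G(Y)$ is the same as conditioning on $\xi(Y)$.

\begin{Theorem}
  \label{th:pool}
  Let $G$ be a carrier with $\nu(\Sigma_1(P_G))=0$. Then the map
  \[
    X:=\E[Y|P_G(Y)]
  \]
  is an optimal plan and hence an optimal map. For every optimal plan
  $Z$, in particular for every optimal map,
  \begin{gather*}
    Z\in P_G(Z)=P_G(Y),\\
    X\text{ is $Z$-measurable},\qquad X=\E[Z|X],\qquad q(Z-X)=0.
  \end{gather*}
\end{Theorem}

\begin{proof}
  Let $Z$ be an optimal plan and $\kappa_z$ be the conditional law of
  $Y$ given $Z=z$. For almost every $z$, the measure $\kappa_z$ has
  mean $z$, vanishes on $\Sigma_1(P_G)$, and is concentrated on the
  closed set $\{y:z\in P_G(y)\}$. Fix such a $z$ and a point
  $y\in\supp\kappa_z\setminus\Sigma_1(P_G)$. Since $z\in G$ and $G$ is
  $S$-monotone,
  \[
    z\in P_G(z)=\{x\in G:q(z-x)=0\}.
  \]
  This set contains $P_G(y)$, because $z\in P_G(y)$ and
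  $y\notin\Sigma_1(P_G)$. Conversely, let $x\in P_G(z)$. The
  continuous function $q(\cdot-x)-q(\cdot-z)$ is nonnegative on
  $\supp\kappa_z$ and, by~\eqref{eq:affine}, has $\kappa_z$-mean
  $q(z-x)=0$. It therefore vanishes at $y$, so $x\in P_G(y)$. We have
  shown that $Z\in P_G(Z)=P_G(Y)$.

  It follows that $\xi(Y)=\xi(Z)$. Hence $X$ is $Z$-measurable and, by
  the tower property, $X=\E[Z|\xi(Y)]=\E[Z|X]$. The conditional law
  $\lambda$ of $Z$ given $\xi(Y)$ has mean $X$. It vanishes on every
  $U_n$ with $\xi_n(Y)=0$, so it is concentrated on $P_G(Y)$. As
  $Y\notin\Sigma_1(P_G)$,
  \[
    \E[q(Z-X)|\xi(Y)]
    =\frac12\iint q(z-z')\,\lambda(dz)\lambda(dz')=0.
  \]
  Thus $\E q(Z)=\E q(X)+\E q(Z-X)=\E q(X)$, and $X$ is an optimal
  plan. Now $X$ and $Z$ both take values in the carrier $G$, so
  $q(Z-X)\geq0$. Having mean zero, $q(Z-X)$ vanishes.
\end{proof}

We turn to a condition on $\nu$ alone. Let $j\in\{1,\dots,d\}$, and
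write $p^{-j}$ for the vector $p$ with its $j$th coordinate
deleted. For a compact set $C\subset\{w\in\R^d:w^j=1\}$, the class
$\mathcal{H}^j_C$ of~\cite{KS} consists of the functions
\[
  h(p)=p^j+g_1(p^{-j})-g_2(p^{-j}),\qquad p\in\R^d,
\]
such that $g_1,g_2$ are convex with linear growth and
$\nabla h(p)\in C$ whenever both are differentiable at $p^{-j}$. Given
$I\subset\R$, we call $\{y:h(Sy)=0\}$ an \emph{$I$-surface} if
$h\in\mathcal{H}^j_C$ for some $j$ and $C$ with $q(C)\subset I$.

\begin{Theorem}
  \label{th:exist}
  Assume that
  \begin{enumerate}[label={\rm(A\arabic*)}]
  \item\label{A1} $\nu$ vanishes on every $(0,\infty)$-surface.
  \end{enumerate}
  Then $\nu(\Sigma_1(P_G))=0$ for every closed $S$-monotone set
  $G$. In particular, an optimal map exists, and the conclusions of
  Theorem~\ref{th:pool} hold for every carrier.
\end{Theorem}

We need two lemmas. The second will also be used for uniqueness.

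\begin{Lemma}
  \label{lem:surface}
  Let $K_1,K_2\subset\R^d$ be nonempty compact sets with
  $a:=\max_{x\in K_1}x^j<b:=\min_{x\in K_2}x^j$, and let
  \[
    C:=\Bigl\{\frac{x_2-x_1}{x_2^j-x_1^j}: x_1\in K_1,\ x_2\in K_2\Bigr\}.
  \]
  There is $h\in\mathcal{H}^j_C$ such that $h(Sy)=0$ whenever
  $\min_{x\in K_1}q(y-x)=\min_{x\in K_2}q(y-x)$.
\end{Lemma}

\begin{proof}
  Put $L_x(p):=\ip{x}{p}-\frac12q(x)$ and
  $f_i:=\max_{x\in K_i}L_x$. As $q(y-x)=q(y)-2L_x(Sy)$, the two minima
  in the statement agree exactly when $f_1(Sy)=f_2(Sy)$. For
  $r\in\{a,b\}$ define
  \begin{equation}
    \label{eq:F}
    F_r(p):=\max_{x_1\in K_1,\;x_2\in K_2}
    \frac{(x_2^j-r)\,L_{x_1}(p)+(r-x_1^j)\,L_{x_2}(p)}{x_2^j-x_1^j}.
  \end{equation}
  Each function under the maximum is a convex combination of $L_{x_1}$
  and $L_{x_2}$ whose slope in $p^j$ equals $r$. Hence
  $F_r(p)-rp^j$ is a convex Lipschitz function of $p^{-j}$ alone, and
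  \[
    h:=\frac{F_b-F_a}{b-a}
  \]
  has the form $p^j+g_1(p^{-j})-g_2(p^{-j})$ required of
  $\mathcal{H}^j_C$.

  Suppose that $f_1(p)=f_2(p)$, and choose $x_i\in K_i$ with
  $L_{x_i}(p)=f_i(p)$. The pair $(x_1,x_2)$ attains the maximum
  in~\eqref{eq:F} for both values of $r$, and
  $F_a(p)=F_b(p)=f_1(p)$. Thus $h(p)=0$. If $g_1$ and $g_2$ are
  differentiable at $p^{-j}$, then $\nabla F_r(p)$ is the gradient of
  the affine function that attains the maximum:
  \[
    \nabla F_r(p)=x_1+(r-x_1^j)\,w,\qquad
    w:=\frac{x_2-x_1}{x_2^j-x_1^j}.
  \]
  Hence $\nabla h(p)=w\in C$.

  Finally, the continuous function $f_2-f_1$ increases in $p^j$ at a
  rate of at least $b-a$, so it has a zero on every line parallel to
  the $j$th axis. Since $\nabla h$ does not depend on $p^j$, the
  inclusion $\nabla h(p)\in C$ holds whenever $g_1$ and $g_2$ are
  differentiable at $p^{-j}$.
\end{proof}

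\begin{Lemma}
  \label{lem:cover}
  Let $G$ be a closed $S$-monotone set and $\delta>0$. Then
  $\Sigma_1(P_G)$ is covered by countably many $(0,\infty)$-surfaces,
  and $\Sigma_0(P_G)$ by countably many $[0,\delta]$-surfaces.
\end{Lemma}

\begin{proof}
  Consider the triples $(j,B_1,B_2)$, where $B_1,B_2$ are closed balls
  with rational centers and radii that meet $G$ and satisfy
  $\max_{B_1}x^j<\min_{B_2}x^j$. Applying Lemma~\ref{lem:surface} to
  $K_i:=G\cap B_i$, we obtain countably many pairs $(h,C)$. By the
  $S$-monotonicity of $G$, we have $q\geq0$ on each $C$.

  Let $x_1,x_2$ be distinct points of $P_G(y)$. Choose $j$ and their
  order so that $x_1^j<x_2^j$, and put
  $w:=(x_2-x_1)/(x_2^j-x_1^j)$. For every triple $(j,B_1,B_2)$ with
  $x_i\in B_i$ we have $h(Sy)=0$. By taking the balls small, we can
  place $C$ in any given neighborhood of $w$. If
  $y\in\Sigma_1(P_G)$, we choose $x_1,x_2$ with $q(w)>0$ and get $q>0$
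  on $C$. If $y\in\Sigma_0(P_G)$, then $q(w)=0$ and we get
  $q\leq\delta$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
  Lemma~\ref{lem:cover} and~\ref{A1} give $\nu(\Sigma_1(P_G))=0$. A
  carrier exists by Theorem~\ref{th:carrier}, and
  Theorem~\ref{th:pool} applies to it.
\end{proof}

\section{Uniqueness of optimal maps and plans}
\label{sec:unique}

\begin{Theorem}
  \label{th:single}
  Let $G$ be a carrier with $\nu(\Sigma(P_G))=0$. Then $P_G(Y)$
  consists of one point $X$, which is the only optimal plan and the
  only optimal map.
\end{Theorem}

\begin{proof}
  Every optimal plan belongs to $P_G(Y)$, which has at most one
  point. By Theorem~\ref{th:pool}, some map is an optimal plan, and so
  is every optimal map.
\end{proof}

\begin{Theorem}
  \label{th:unique}
  Assume the following.
  \begin{enumerate}[label={\rm(A\arabic*)},start=2]
  \item\label{A2} If $m=1$, then the law of $S(Y,w)$ is atomless for
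    every $w\neq0$ with $q(w)=0$.
  \item\label{A3} If $m>1$, then $\nu(D)=0$ for each Borel set $D$
    that can be covered, for every $\delta>0$, by countably many
    $[0,\delta]$-surfaces.
  \end{enumerate}
  Then $\nu(\Sigma_0(P_G))=0$ for every closed $S$-monotone set
  $G$. If~\ref{A1} holds as well, then $\nu(\Sigma(P_G))=0$ for every
  such $G$, and the conclusions of Theorem~\ref{th:single} hold for
  every carrier.
\end{Theorem}

\begin{proof}
  By Theorem~\ref{th:exist}, only the first assertion needs proof. If
  $m=0$, then $G$ has at most one point and $\Sigma_0(P_G)$ is
  empty. If $m>1$, we apply Lemma~\ref{lem:cover} and~\ref{A3}.

  Let $m=1$, and let $e$ be an eigenvector of $S$ for the positive
  eigenvalue. Then $q$ is negative definite on $e^\perp$. Call a
  segment $[x_1,x_2]$ a \emph{chord} if $x_1,x_2$ are distinct points
  of $G$ and $q(x_2-x_1)=0$. A chord is not parallel to $e^\perp$, so
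  it can be written as
  \[
    \{p+sw: s\in J\},\qquad p\in e^\perp,\quad\ip{e}{w}=1,\quad q(w)=0,
  \]
  with a nondegenerate compact interval $J$.

  For two chords $(p,w,J)$ and $(p',w',J')$, the function
  \[
    (s,s')\mapsto q(p+sw-p'-s'w')
  \]
  is affine in each variable. It is nonnegative at the corners of
  $J\times J'$, because $G$ is $S$-monotone, and hence on the whole
  rectangle. For $s=s'\in J\cap J'$, the argument of $q$ lies in
  $e^\perp$ and must therefore be zero. Thus $(p,w)=(p',w')$ if the
  interiors of $J$ and $J'$ meet. Each interior contains a rational
  number, so only countably many pairs $(p,w)$ occur.

  If $y\in\Sigma_0(P_G)$, then two distinct points of $P_G(y)$ are the
  ends of a chord $(p,w,J)$. The function
  $q(y-p-sw)=q(y-p)-2sS(y-p,w)$ takes the same value at both ends of
  $J$, which gives $S(y,w)=S(p,w)$. Hence $\Sigma_0(P_G)$ lies in
  countably many hyperplanes, each of which is $\nu$-null
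  by~\ref{A2}.
\end{proof}

The hyperplanes in~\ref{A2} are $\{0\}$-surfaces. Consequently,
\ref{A1}, \ref{A2}, and~\ref{A3} all hold if $\nu$ vanishes on every
$[0,\infty)$-surface, and in particular if $\nu$ has a density.

\appendix

\section{Dual optimizers are carriers}
\label{sec:dual}

An $S$-monotone set is \emph{maximal} if no larger set is
$S$-monotone; such a set is closed and nonempty. Put
\[
  \ell_x(y):=S(x,y)-\tfrac12q(x)=\tfrac12q(y)-\tfrac12q(y-x),
  \qquad \psi_G:=\sup_{x\in G}\ell_x.
\]
The dual problem is to minimize $\E\psi_G(Y)$ over all maximal
$S$-monotone sets $G$. In~\cite{KS}, the counterparts of the results
of Sections~\ref{sec:exist} and~\ref{sec:unique} are stated for a
solution of this problem rather than for a carrier. The next theorem
shows that our statements contain them.

\begin{Theorem}
  \label{th:dual}
  The dual problem has a solution, and each solution is a carrier.
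\end{Theorem}

This result is due to~\cite{KSdual}. The proof below combines
Lemma~\ref{lem:compare} with two ideas from the theory of monotone
operators: minimal convex majorants of the pairing, as in
Mart\'{\i}nez-Legaz and Svaiter~\cite{MLS}, and separation from a
concave quadratic function, as in Simons and Z\u{a}linescu~\cite{SZ}.

\begin{proof}
  Let $Z$ be an optimal plan and $G$ be maximal $S$-monotone. The
  convex function $\psi_G$ equals $\frac12q$ on $G$ and, by
  maximality, is strictly larger elsewhere. Jensen's inequality gives
  \[
    \E\psi_G(Y)\geq\E\psi_G(Z)\geq\tfrac12\E q(Z)=\E\ell_Z(Y).
  \]
  If the two ends are equal, then $Z\in G$. In that case
  $\ell_Z(Y)\leq\psi_G(Y)$, and the expectations agree, so
  $Z\in P_G(Y)$. The lower bound is the same for all optimal plans.
  It is therefore enough to fix one optimal $Z$ and find a maximal
  $S$-monotone $G$ with $\psi_G(Y)\leq\ell_Z(Y)$.

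  Let $K_0\subset\R^d\times\R$ be the convex set of the points
  $(\E[\rho Y],\E[\rho\,\ell_Z(Y)])$, where $\rho\geq0$ is a bounded
  random variable with mean one. Given $\rho$, let
  $A:=\{\theta\leq\rho/\norm{\rho}_\infty\}$ with $\theta$ uniform on
  $[0,1]$ and independent of $(\rho,Z,Y)$. Put $W:=a$ on $A$, where
  $a:=\E[Y|A]=\E[\rho Y]$, and $W:=Z$ elsewhere. The event $A$
  contributes nothing to the left side of~\eqref{eq:test}, so this
  condition holds with $c=\norm{Y-Z}_2$. Lemma~\ref{lem:compare}
  yields
  \[
    \E[\rho\,\ell_Z(Y)]\geq\E[\rho\,\ell_a(Y)]=\tfrac12q(a).
  \]
  Thus $K_0$ lies in the epigraph of $\frac12q$. By Zorn's lemma,
  $K_0$ is contained in a maximal convex subset $K$ of this
  epigraph. Define
  \[
    G:=\{x:K\subset\epi\ell_x\}.
  \]
  For $x\in G$ we have $\E[\rho\,(\ell_Z(Y)-\ell_x(Y))]\geq0$ for all
  $\rho$, so $\ell_x(Y)\leq\ell_Z(Y)$. Taking the supremum over a
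  countable dense subset of $G$ gives $\psi_G(Y)\leq\ell_Z(Y)$.

  \emph{The set $G$ is $S$-monotone.} Let $x\in G$,
  $(y,\alpha)\in K$, and $\beta:=\alpha-\ell_x(y)$. Then $\beta\geq0$
  and $\beta\geq\frac12q(y-x)$, whence $t\beta\geq\frac12t^2q(y-x)$
  for $t\in[0,1]$. This says that the segment from $(x,\frac12q(x))$
  to $(y,\alpha)$ lies in the epigraph of $\frac12q$. By the
  maximality of $K$, we have $(x,\frac12q(x))\in K$. Hence
  $\frac12q(x)\geq\ell_{x'}(x)$, that is, $q(x-x')\geq0$, for every
  $x'\in G$.

  \emph{The set $G$ is maximal.} Write $y=y_++y_-$ for the
  decomposition along the positive and negative spectral subspaces of
  $S$. Fix $z\in\R^d$. The function
  \[
    k(y):=\tfrac12q(y)-\tfrac12q(y_+-z_+)=\ell_{z_+}(y_+)+\tfrac12q(y_-)
  \]
  is finite, concave, and at most $\frac12q$. Separating $K$ from the
  open convex set $\{(y,\alpha):\alpha<k(y)\}$, we obtain an affine
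  function $\ell\geq k$ with $K\subset\epi\ell$; the separating
  hyperplane is not vertical because $k$ is finite everywhere. Write
  $\ell=\ell_x+b$ with $x\in\R^d$ and $b\in\R$. On the positive
  subspace $k$ is affine, so $\ell\geq k$ forces $x_+=z_+$. Then
  $k(x)=\ell_x(x)$, which gives $b\geq0$ and $x\in G$. Since $z-x$
  lies in the negative subspace, either $z=x\in G$ or $q(z-x)<0$. No
  point can therefore be added to $G$.
\end{proof}

\end{document}
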